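\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cb}{\mathbf c}
\newcommand{\tb}{\mathbf t}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\wb}{\mathbf w}
\newcommand{\xb}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GLM}{GLM}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Self-dual toric varieties through one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thoma and Vladoiu classified the multisets of weights that define self-dual projective toric varieties. They proved that the corresponding toric ideals are weakly robust, and that they are strongly robust exactly in the non-pyramidal case. We give a short, self-contained proof of these results. Each relation among the weights is a point of the dual variety, and self-duality makes the relations among the distinct weights satisfy rescaled toric equations. Factoring these equations gives the classification. Evaluating one of them at one point gives robustness.
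\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic zero. A \emph{configuration} is an integer matrix $A=[\ab_1,\dots,\ab_n]\in\ZZ^{m\times n}$, whose columns, the \emph{weights}, need not be distinct. We write $L_A\subset K^n$ for the kernel of $A$ and call its integer vectors \emph{relations}; they span $L_A$. The toric ideal $I_A\subset K[x_1,\dots,x_n]$ is generated by the binomials $f_\ub=x^{\ub^+}-x^{\ub^-}$, where $\ub$ is a relation with positive part $\ub^+$ and negative part $\ub^-$. We assume that $A$ is \emph{homogeneous}: its row span contains $\one=(1,\dots,1)$, or equivalently every vector of $L_A$ has coordinate sum zero. Then $I_A$ defines a variety $X_A\subset\PP^{n-1}$. Its dual $X_A^*$ is the closure of the set of hyperplanes tangent to $X_A$ at some smooth point, and $X_A$ is \emph{self-dual} if a linear isomorphism of the ambient spaces carries $X_A$ onto $X_A^*$. A column $\ab_i$ is \emph{free} if $x_i$ vanishes on $L_A$, and $A$ is \emph{non-pyramidal} if it has no free column. The \emph{ground set} of $A$ is the configuration that keeps one copy of each weight.

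The \emph{Graver basis} $\Gr(A)$ consists of the nonzero relations $\ub$ for which $\mathbf 0$ and $\ub$ are the only relations $\vb$ with $\vb^+\le\ub^+$ and $\vb^-\le\ub^-$. A \emph{Markov basis} is a set of relations whose binomials generate $I_A$, and $\mathcal M(A)$ denotes the union of the minimal Markov bases. In these sets $\ub$ is identified with $-\ub$. The ideal $I_A$ is \emph{strongly robust} if $\Gr(A)$ is a minimal Markov basis, see \cite{PTV,Sul}, and \emph{weakly robust} if $\Gr(A)=\mathcal M(A)$, see \cite{TV}.

Bourel, Dickenstein and Rittatore \cite{BDR} characterized self-duality in terms of torus orbits and of the Gale transform, and Dickenstein and Piene \cite{DP} extended their criteria to higher order duals. In \cite[Theorems 3.7--3.9]{TV}, Thoma and Vladoiu show that the self-dual varieties $X_A$ are exactly those obtained from certain generalized Lawrence matrices by repeating columns. In \cite[Theorems 4.2, 4.6 and 4.7]{TV} they prove that \emph{the ideal of a self-dual $X_A$ is weakly robust, and is strongly robust if and only if $A$ is non-pyramidal}. Their proof uses the criteria of \cite{BDR}, the bouquet theory of Petrovi\'c, Thoma and Vladoiu \cite{PTV}, semiconformal decompositions, and a complete description of the Graver basis of a multiset.

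In this article we prove the classification and the robustness theorem, in the same generality, without assuming any of those results. The main shortcut is Lemma~\ref{divide}, which passes from self-duality to divisibility of monomials by a single substitution. As a result, the proof of robustness involves no Gale transforms, bouquets or semiconformal decompositions, and the Graver basis of a multiset never has to be computed. The geometric input and the classification rest on ideas from \cite{BDR,DP,PTV}. We credit these where they occur, and prove what we need in full. Apart from textbook algebra and geometry, we use two facts from \cite[Chapter 4]{St}: the ideal $I_A$ is the ideal of the torus orbit described below, and its reduced Gr\"obner bases consist of binomials $f_\ub$ with $\ub\in\Gr(A)$.

In Section 2 we express self-duality by a polynomial identity on the kernel. In Section 3 we factor the identity and obtain the classification. In Section 4, which is independent of Section 3 except for an example, we evaluate it and obtain robustness.

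\section{Preliminaries on dual varieties}

The torus $T=(K^*)^m$ acts on $K^n$, with $\tb\in T$ multiplying the $i$-th coordinate by $\tb^{\ab_i}$. Identify $K^n$ with its dual space. The affine cones over $X_A$ and $X_A^*$ are the irreducible varieties
\[
Y_A=V(I_A)=\overline{T\cdot\one}\qquad\text{and}\qquad Z_A=\overline{T\cdot L_A}.
\]
The second formula is well known, see \cite[Proposition 4.1]{DFS}. To check it, differentiate the orbit map: the tangent space of $Y_A$ at $\one$ is the row span of $A$. So the conormal space is $L_A$ at $\one$, and $\tb^{-1}\cdot L_A$ at $\tb\cdot\one$. The conormal spaces form a vector bundle over the smooth locus, so those along the dense open orbit already give a dense subset of the dual cone.

Write $Y\simeq Z$ if a linear automorphism of $K^n$ maps $Y$ onto $Z$. Thus $X_A$ is self-dual exactly when $Y_A\simeq Z_A$. We say that $A$ \emph{satisfies} \eqref{star} if for every relation $\vb$ there is a constant $\gamma_\vb\in K^*$ such that
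\begin{equation}\label{star}\tag{$*$}
\wb^{\vb^+}=\gamma_\vb\,\wb^{\vb^-}\qquad\text{for all }\wb\in L_A.
\end{equation}
Deleting the free columns of $A$ does not affect this condition. The next two theorems are \cite[Theorems 3.2, 3.3 and 3.8]{BDR} restated in terms of \eqref{star}, and the proofs follow the approach of that paper. The identity \eqref{star} appears in the proof of \cite[Theorem 3.4]{DP}.

\begin{thm}\label{nonpyr}
Let $A$ be non-pyramidal. Then $Z_A$ contains a subvariety $Y'\simeq Y_A$, and
\[
X_A\text{ is self-dual}\iff\dim Y_A=\dim Z_A\iff A\text{ satisfies \eqref{star}}.
\]
\end{thm}

\begin{proof}
No coordinate vanishes on $L_A$, so some $\lambda\in L_A$ has all its coordinates nonzero. Put $Y'=\overline{T\cdot\lambda}\subset Z_A$. This is the image of $Y_A$ under coordinatewise multiplication by $\lambda$, so $Y'\simeq Y_A$, and $Y'$ is cut out by the equations $x^{\vb^+}=\lambda^{\vb}x^{\vb^-}$, one for each relation $\vb$. Since $Z_A$ is irreducible, each of the first two conditions is equivalent to $Z_A=Y'$. Since $Y'$ is closed and $T$-stable, this equality means that $L_A\subset Y'$. That inclusion is \eqref{star}, because taking $\wb=\lambda$ in \eqref{star} forces $\gamma_\vb=\lambda^\vb$.
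\end{proof}

Now let $A$ be obtained from a configuration $C$ by appending $k$ columns, each a copy of some column of $C$. Let $\rho$ be the linear map that adds the coordinate of each copy to that of its original, and then discards the $k$ new coordinates. Then $A=C\rho$, so
\begin{equation}\label{copies}
L_A=\rho^{-1}(L_C).
\end{equation}
In particular, the free columns of $A$ are the free columns of $C$ that have not been copied.

\begin{thm}\label{general}
Let $C$ be a homogeneous configuration with exactly $p$ free columns, and let $A$ be obtained from $C$ by appending $k$ copies of columns. If $k=p$ and $C$ satisfies \eqref{star}, then $X_A$ is self-dual. The converse holds when $C$ is the ground set of $A$.
\end{thm}

\begin{proof}
Let $D$ consist of the non-free columns of $C$, which we list last. Then $L_C=\{0\}^p\times L_D$, so $D$ is non-pyramidal, $Y_C=K^p\times Y_D$ and $Z_C=\{0\}^p\times Z_D$. If $D$ is empty, read $Y_D=Z_D=K^0$. The variety $Y_A$ is the graph of a linear map on $Y_C$. Moreover $Z_A=\rho^{-1}(Z_C)$ by \eqref{copies}, since $\rho$ is a linear surjection commuting with $T$. Hence
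\[
Y_A\simeq\{0\}^k\times K^p\times Y_D,\qquad Z_A\simeq K^k\times\{0\}^p\times Z_D.
\]
The first assertion now follows from Theorem~\ref{nonpyr} for $D$.

Conversely, suppose that $Y_A\simeq Z_A$ and that the columns of $C$ are distinct. Distinct characters of $T$ are linearly independent, so $Y_D$ spans its ambient space. So does $Z_D$, by Theorem~\ref{nonpyr}. The linear spans of $Y_A$ and $Z_A$ therefore have codimensions $k$ and $p$, whence $k=p$. It follows that $\dim Y_D=\dim Z_D$, so $D$, and with it $C$, satisfies \eqref{star}.
\end{proof}

\section{Generalized Lawrence matrices and the classification}

We recall a construction from \cite[Section 2]{PTV}. Take arbitrary vectors $\bb_1,\dots,\bb_s\in\ZZ^d$. For each $i$ take a vector $\cb_i=(c_{i1},\dots,c_{im_i})$ of nonzero integers with greatest common divisor $1$ and $c_{i1}>0$, and an integer vector $\mu_i$ with $\mu_i\cdot\cb_i=1$. The \emph{generalized Lawrence matrix} $G=\GLM(\bb_1,\dots,\bb_s\,|\,\cb_1,\dots,\cb_s)$ is the coefficient matrix of the linear system
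\[
\sum_i(\mu_i\cdot\xb_i)\,\bb_i=\mathbf 0,\qquad c_{i1}x_{ij}-c_{ij}x_{i1}=0\quad(1\le i\le s,\ 2\le j\le m_i)
\]
in the unknowns $\xb_i=(x_{i1},\dots,x_{im_i})$. The second group of equations says that $\xb_i=t_i\cb_i$ for scalars $t_i$, so
\begin{equation}\label{kernel}
L_G=\Big\{(t_1\cb_1,\dots,t_s\cb_s)\ :\ \sum_i t_i\bb_i=\mathbf 0\Big\}.
\end{equation}
Put $\sigma_i=\sum_jc_{ij}$. We call $G$ \emph{balanced} if all $\sigma_i$ are zero and $[\bb_1,\dots,\bb_s]$, which need not be homogeneous, is non-pyramidal. The factorization argument in the next proof is the one in \cite[Theorem 3.4]{DP}, which extends \cite[Theorem 4.4]{BDR}.

\begin{thm}\label{class1}
A balanced generalized Lawrence matrix is homogeneous and non-pyramidal, satisfies \eqref{star}, and defines a self-dual variety. Conversely, let $A$ be non-pyramidal with $X_A$ self-dual. Then, after a permutation of the columns, $L_A=L_G$, and hence $X_A=X_G$, for some balanced generalized Lawrence matrix $G$.
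\end{thm}

\begin{proof}
If $\wb=(t_i\cb_i)_i$ with all $t_i\in K^*$, and $\vb=(z_i\cb_i)_i$ is an integer vector, then
\begin{equation}\label{factor}
\wb^{\vb}=\prod_{i,j}c_{ij}^{\,v_{ij}}\cdot\prod_it_i^{\,z_i\sigma_i}.
\end{equation}
A balanced $G$ is homogeneous and non-pyramidal by \eqref{kernel}. For each relation $\vb$, formula \eqref{factor} shows that $\wb^\vb$ is constant on the dense subset of $L_G$ where no coordinate vanishes. So $G$ satisfies \eqref{star}, and Theorem~\ref{nonpyr} applies.

Conversely, the coordinates restrict to nonzero linear forms on $L_A$. Order them so that proportional forms make up consecutive blocks. The ratios within a block are rational, so the forms of the $i$-th block can be written $c_{i1}\ell_i,\dots,c_{im_i}\ell_i$, with $\cb_i$ as above and with $\ell_1,\dots,\ell_s$ pairwise non-proportional. Let $\ab_{ij}$ be the corresponding columns of $A$ and put $\bb_i=\sum_jc_{ij}\ab_{ij}$. Every vector of $L_A$ has the form $(t_i\cb_i)_i$, and $A$ maps a vector of this form to $\sum_it_i\bb_i$. So $L_A=L_G$ by \eqref{kernel}, and no $\bb_i$ is free because $\ell_i\neq0$.

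By Theorem~\ref{nonpyr} and \eqref{factor}, the rational function $\prod_i\ell_i^{\,\ell_i(\vb)\sigma_i}$ on $L_A$ is constant for every relation $\vb$. By unique factorization all its exponents are zero. Choosing $\vb$ with $\ell_i(\vb)\ne0$ gives $\sigma_i=0$.
\end{proof}

\begin{rem}
The last paragraph also applies to a given non-pyramidal generalized Lawrence matrix with self-dual variety. It shows that the matrix is itself balanced, provided that the forms $t_i$ on \eqref{kernel} are pairwise non-proportional. This is the ``only if'' part of \cite[Theorem 3.5]{TV}, where the proviso is used but not stated. It cannot be dropped: if all $\cb_i=(1)$, then $G=[\bb_1,\dots,\bb_s]$ is not balanced, yet $X_G$ may be a conic.
\end{rem}

We turn to arbitrary configurations, and write $\varepsilon_i$ for the $i$-th unit vector. For $k\ge1$, a \emph{matrix of type $k$} is a matrix
\[
H=\GLM(\varepsilon_1,\bb_1,\dots,\bb_s\,|\,\cb_0,\cb_1,\dots,\cb_s),\qquad s\ge0,
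\]
in which $\cb_0\in\ZZ^k$, $c_{01}=1$, every $\bb_i$ has first coordinate zero, and the matrix $G=\GLM(\bb_1,\dots,\bb_s\,|\,\cb_1,\dots,\cb_s)$ is balanced. A matrix of type $0$ is a balanced matrix $H=G$.

\begin{thm}\label{class2}
If $A'$ is obtained from a matrix of type $k$ by appending any $k$ copies of its columns, then $A'$ is homogeneous and $X_{A'}$ is self-dual. Conversely, if $X_A$ is self-dual and $C$ is the ground set of $A$, then, after a permutation of the columns, $X_A=X_{A'}$ for such a matrix $A'$ with $k=|A|-|C|$.
\end{thm}

\begin{proof}
The equation $t_0\varepsilon_1+\sum_{i\ge1}t_i\bb_i=\mathbf 0$ forces $t_0=0$, so $L_H=\{0\}^k\times L_G$ by \eqref{kernel}. By Theorem~\ref{class1}, $H$ is homogeneous, has exactly $k$ free columns and satisfies \eqref{star}. Copying columns preserves homogeneity, and Theorem~\ref{general} gives the first assertion.

Conversely, Theorems~\ref{general}, \ref{nonpyr} and \ref{class1} give $L_C=\{0\}^k\times L_G$, after a permutation, with $G$ balanced or empty. If $k\ge1$, prefix a zero coordinate to every $\bb_i$ and take $\cb_0=(1,\dots,1)$. We obtain a matrix $H$ of type $k$ with $L_H=L_C$. Form $A'$ from $H$ by copying the same positions that produce $A$ from $C$. Then $L_{A'}=L_A$ by \eqref{copies}.
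\end{proof}

\begin{ex}\label{conic}
The data $d=s=k=1$, $\bb_1=0$, $\cb_0=(1)$ and $\cb_1=(1,-2,1)$ give
\[
H=\begin{pmatrix}1&0&0&0\\0&2&1&0\\0&-1&0&1\end{pmatrix},\qquad I_H=(x_2x_4-x_3^2).
\]
Copying any one column places this quadric cone in a hyperplane of $\PP^4$, where it is self-dual.
\end{ex}

\section{Toric bases and robustness of self-dual toric varieties}

Let $\mm$ be the ideal generated by the variables. By the graded Nakayama lemma, a set of relations is a minimal Markov basis exactly when its binomials give a basis of $I_A/\mm I_A$. The binomials $f_\ub$ span this vector space, so
\[
\ub\in\mathcal M(A)\iff f_\ub\notin\mm I_A.
\]
A nonzero relation $\ub\notin\Gr(A)$ is a sum $\vb+\wb$ of nonzero relations with $\ub^\pm=\vb^\pm+\wb^\pm$. Then $f_\ub=x^{\wb^+}f_\vb+x^{\vb^-}f_\wb$ lies in $\mm I_A$, since homogeneity makes $\wb^+$ and $\vb^-$ nonzero. Thus $\mathcal M(A)\subset\Gr(A)$ always holds.

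The ideal $I_A$ is spanned by monomial multiples of the binomials $f_\vb$, and $f_{-\vb}=-f_\vb$. Hence a monomial that occurs in an element of $I_A$ is divisible by $x^{\vb^+}$ for some nonzero relation $\vb$, which can be taken, up to sign, from any given Markov basis. If the monomial occurs in an element of $\mm I_A$, the divisor can be taken to be proper.

The next lemma is the key step. Its conclusion is the property behind the strong robustness of Lawrence liftings \cite[Theorem 7.1]{St} and of configurations with mixed bouquets \cite[Corollary 4.4]{PTV}. Here it comes straight from \eqref{star}.

\begin{lem}\label{divide}
Let $\ub$ and $\vb$ be relations of a configuration that satisfies \eqref{star}. If $\vb^+\le\ub^+$, then $\vb^-\le\ub^-$.
\end{lem}

\begin{proof}
Otherwise $v_j<0$ and $v_j<u_j$ for some $j$, so $t=u_j/v_j<1$. Consider the kernel vector $\wb=\ub-t\vb$. We have $w_j=0$, so $\wb^{\vb^-}=0$. Whenever $v_i>0$ we have $w_i\ge(1-t)v_i>0$, so $\wb^{\vb^+}\ne0$. This contradicts \eqref{star}.
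\end{proof}

\begin{thm}\label{strong}
If $A$ is non-pyramidal and $X_A$ is self-dual, then $I_A$ is strongly robust. Its Graver basis is its only minimal Markov basis, and gives its reduced Gr\"obner basis for every monomial order.
\end{thm}

\begin{proof}
By Theorem~\ref{nonpyr}, $A$ satisfies \eqref{star}. Let $\ub\in\Gr(A)$. Any Markov basis contains, up to sign, a nonzero $\vb$ with $\vb^+\le\ub^+$. Lemma~\ref{divide} gives $\vb^-\le\ub^-$, so $\vb=\ub$. Thus every Markov basis contains $\Gr(A)$. Minimal Markov bases and reduced Gr\"obner bases both give Markov bases contained in $\Gr(A)$, hence equal to it.
\end{proof}

For the general case we identify variables of equal weight, as is done in the proof of \cite[Theorem 4.6]{TV}. All we need to know about this operation is that divisors of monomials lift.

\begin{thm}\label{weak}
If $X_A$ is self-dual, then $I_A$ is weakly robust.
\end{thm}

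\begin{proof}
By Theorem~\ref{general}, the ground set $C$ satisfies \eqref{star}. Let $\pi$ be the ring map that replaces each variable by the variable of $C$ with the same weight. It preserves the weight $A\alpha$ of every monomial $x^\alpha$, so it maps $I_A$ into $I_C$ and $\mm I_A$ into $\mm I_C$.

Let $\ub\in\Gr(A)$, $P=x^{\ub^+}$ and $Q=x^{\ub^-}$. We must show that $P-Q\notin\mm I_A$. This is clear in degree one, so let $\deg P\ge2$. Observe that for monomials $M$ and $N$ of equal weight,
\begin{equation}\label{lift}
M\mid\pi(P)\ \text{ and }\ N\mid\pi(Q)\quad\Longrightarrow\quad M=1\ \text{ or }\ M=\pi(P).
\end{equation}
Indeed, $M$ and $N$ are the images of divisors $x^\alpha$ of $P$ and $x^\beta$ of $Q$. Then $\alpha-\beta$ is a relation with positive part $\alpha\le\ub^+$ and negative part $\beta\le\ub^-$, so it is $\mathbf 0$ or $\ub$.

By \eqref{lift}, no variable divides both $\pi(P)$ and $\pi(Q)$. So $\pi(P)-\pi(Q)$ is the binomial of a nonzero relation of $C$. If $P-Q\in\mm I_A$, this binomial lies in $\mm I_C$, and some nonzero relation $\vb$ of $C$ has $x^{\vb^+}$ properly dividing $\pi(P)$. By Lemma~\ref{divide}, $x^{\vb^-}$ divides $\pi(Q)$. As $x^{\vb^+}\neq1$, this contradicts \eqref{lift}.
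\end{proof}

Finally we prove the converse of Theorem~\ref{strong}, treating together the two cases of \cite[Theorem 4.7]{TV}.

\begin{thm}\label{converse}
Let $X_A$ be self-dual. Then $I_A$ is strongly robust exactly when $A$ is non-pyramidal.
\end{thm}

\begin{proof}
In view of Theorem~\ref{strong}, assume that $A$ has a free column. By Theorem~\ref{general}, $A$ consists of its ground set $C$, which has $k$ free columns, and of $k$ copies. Some free column of $C$ has not been copied. Therefore a non-free column has been copied, or some column has been copied twice. In both cases there are indices $i\ne j$ with $\ab_i=\ab_j$ and a relation $\ub$ with $u_i\ne0=u_j$: take a relation of $C$ in the first case, and $\varepsilon_i-\varepsilon_l$, with $\ab_l$ a third occurrence of the weight, in the second.

Choose such a $\ub$ with $f_\ub$ of least degree. Then $\ub\in\Gr(A)$, because in a decomposition $\ub^\pm=\vb^\pm+\wb^\pm$ both summands vanish at $j$ and one is nonzero at $i$. Exchanging the coordinates $i$ and $j$ gives $\ub'\in\Gr(A)$. The Graver elements $\ub$, $\ub'$ and $\varepsilon_i-\varepsilon_j$ have different supports, and $f_{\ub'}\equiv f_\ub$ modulo $x_i-x_j$. So $\Gr(A)$ is not a minimal Markov basis.
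\end{proof}

\begin{ex}
In Example~\ref{conic}, copy the first column. The configuration is non-pyramidal, and its Graver binomials $x_1-x_5$ and $x_2x_4-x_3^2$ generate the ideal minimally. Copy the third column instead. The configuration is now pyramidal, with Graver binomials
\[
x_3-x_5,\qquad x_2x_4-x_3^2,\qquad x_2x_4-x_3x_5,\qquad x_2x_4-x_5^2.
\]
The linear form and any one of the three quadrics generate the ideal minimally, so it is weakly but not strongly robust.
\end{ex}

\end{document}
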